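\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newcommand{\ad}{{\rm ad}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The tame Fontaine-Mazur conjecture]{Linking Numbers and the Tame Fontaine-Mazur Conjecture without Residual Triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G_S$ be the Galois group of the maximal $p$-extension of $\Q$ unramified outside a finite set $S$ of primes $q$ with $p\,\|\,q-1$. Labute gave a condition on linking numbers which rules out the non-trivial $p$-adic representations of $G_S$ that are trivial mod $p$. We give a criterion that makes no assumption on the reduction. In dimension $2$ we find the best possible condition on the linking numbers. It holds for almost all $S$ of a given size as $p\rightarrow\infty$. For about half of the sets of four primes, every representation of the infinite group $G_S$ in $\GL_5(\Z_p)$ is trivial. For every odd $p$ we also find infinite groups $G_S$ which satisfy Boston's conjecture in dimension $2$ over all coefficient rings.
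\end{abstract}
\subjclass{11R34, 11F80, 20E18, 20F40}
\maketitle

\section{Statement of Results}
Throughout, $p$ is an odd prime and $S=\{q_1,\ldots,q_d\}$ is a set of primes which are congruent to $1$ mod $p$ but not mod $p^2$. We write $G_S$ for the Galois group of the maximal $p$-extension of $\Q$ unramified outside $S$. By the Golod-Shafarevich theorem, $G_S$ is infinite when $d\ge4$. A {\bf coefficient ring} is a complete Noetherian local ring with finite residue field of characteristic $p$. The following is a case of the Tame Fontaine-Mazur Conjecture (\cite{FM}, Conj.~5a) when $A=\Z_p$, and of Boston's extension of it (\cite{Bo}, Conj.~2) in general.

\begin{conjecture}\label{conj}
For any coefficient ring $A$, a continuous homomorphism $\rho:G_S\rightarrow\GL_n(A)$ has finite image.
\end{conjecture}

Put $c_i=(q_i-1)/p\in\F_p^*$. Choose a primitive root $g_j$ mod $q_j$, define the linking numbers $\ell_{ij}\in\F_p$ by $q_i\equiv g_j^{-\ell_{ij}}$ mod $q_j$, and set $\eta_i=\sum_{j\ne i}\ell_{ij}\xi_j$. We shall use two Lie algebras over $\F_p$:
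$$
\mathfrak l_S=\langle\xi_1,\ldots,\xi_d\mid[\eta_i,\xi_i]=c_i\xi_i\rangle,\qquad
\mathfrak h_S=\langle\xi_1,\ldots,\xi_d\mid[\eta_i,\xi_i]=0\rangle.
$$
The first is Labute's linking algebra \cite{La2}. Following him, we say that $S$ has {\bf Property $FM(n)$} over a field $k\supseteq\F_p$ if $\mathfrak l_S$ has no non-zero representation on $k^n$. When no field is named, $k=\F_p$. Labute proved that this property forces every continuous homomorphism of $G_S$ into
$$
\GL_n^{(1)}(\Z_p)={\rm Ker}(\GL_n(\Z_p)\rightarrow\GL_n(\F_p))
$$
to be trivial (\cite{La2}, Theorems 1.2 and 1.5). For a representation whose reduction $\overline\rho$ is not assumed trivial, he treated the case where $n=2$ and $\rho$ is triangular mod $p^3$.

Since then, Luo \cite{Lu1} has determined the possible images when $n=2$ and $\overline\rho=1$, and Feuerpfeil \cite{Fe} has extended Labute's method, for uniform quotients, to primes congruent to $1$ mod $p^2$ and to other base fields. Luo \cite{Lu2} has also proved Boston's conjecture for odd two-dimensional representations over $\Q$, with consequences for imaginary quadratic fields. This does not apply to $G_S$, whose representations are all even. As far as we know, Conjecture~\ref{conj} has not been verified for an infinite $G_S$ even when $n=2$ and $A=\Z_p$.

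Our main result removes the hypothesis $\overline\rho=1$ from Labute's theorem. The representations which that hypothesis excludes are controlled by $\mathfrak h_S$. We call a family of $n\times n$ matrices {\bf jointly nilpotent} if every product of $n$ of them is zero.

\begin{definition}[Property $H(n)$]
The set $S$ has Property $H(n)$ over $k$ if, in every representation of $\mathfrak h_S$ on $k^n$ in which each $\xi_i$ is nilpotent, the $\xi_i$ are jointly nilpotent.
\end{definition}

\begin{theorem}\label{main}
Let $L$ be a local field with ring of integers $\cO$ and finite residue field $k$ of characteristic $p$. Assume that $L$ has characteristic $p$ or that $n<[L(\mu_p):L]$. Suppose that $S$ has Property $H(n)$ over $k$, and let $\rho:G_S\rightarrow\GL_n(L)$ be a continuous homomorphism.
\begin{enumerate}[{\rm (a)}]
\item Each irreducible constituent of $\rho$ is, in a suitable basis, congruent to $1$ mod $p\cO$.
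\item If $S$ also has Property $FM(n)$ over $k$, then $\rho$ has finite image, and $\rho=1$ when $L$ has characteristic $0$.
\end{enumerate}
\end{theorem}

For $\GL_2(\Z_p)$ we can say exactly how much the linking numbers decide. By a {\bf Koch group of type $S$} we mean a pro-$p$-group with generators $x_1,\ldots,x_d$ and relations
\begin{equation}\label{koch}
y_ix_iy_i^{-1}=x_i^{q_i},\qquad\text{where}\quad y_i\equiv\prod_{j\ne i}x_j^{\ell_{ij}}\ \ {\rm mod}\ \Phi(F).
\end{equation}
Here $F$ is the free pro-$p$-group on the $x_i$ and $\Phi$ denotes the Frattini subgroup. The group $G_S$ is one of these. Two cyclic fields of degree $p$ unramified outside $S$ form a {\bf split pair} if every prime which ramifies in one of them splits in the other.

\begin{theorem}\label{two}
Let $p\ge5$. If $S$ has Property $FM(2)$ and no split pair, then every continuous homomorphism $G_S\rightarrow\GL_2(\Z_p)$ is trivial. If either hypothesis fails, some Koch group of type $S$ has a representation in $\GL_2(\Z_p)$ with infinite image.
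\end{theorem}

For example, both hypotheses hold for $p=5$ and $S=\{11,31,41,61\}$. The {\bf proportion} of sets $S$ of size $d$ satisfying a condition on $(c_i,\ell_{ij})$ will mean the frequency of that condition in $(\F_p^*)^d\times\F_p^{d(d-1)}$. By Lemma~\ref{cheb}, this is the density obtained when the primes are chosen one after another.

\begin{theorem}\label{dens}
Let $p\ge5$.
\begin{enumerate}[{\rm (a)}]
\item The hypotheses of Theorem~\ref{two} hold for a proportion at least $1-3^d/(p-1)^2$ of the sets $S$ of size $d$.
\item A proportion $1-O_d(p^{-2})$ of these sets have Properties $FM(2)$ and $H(2)$ over $\overline\F_p$. For such sets Conjecture~\ref{conj} holds for $n=2$ and every $A$ of characteristic $p$.
\end{enumerate}
\end{theorem}

These bounds say nothing when $d$ is large compared to $p$. In that range we use the splitting of primes in Heisenberg extensions.

\begin{theorem}\label{inf}
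For each $p\ge5$ there is an infinite set $\Sigma$ of primes $q$ with $p\,\|\,q-1$ such that, for all finite $S\subset\Sigma$, every continuous homomorphism $G_S\rightarrow\GL_2(\Z_p)$ is trivial.
\end{theorem}

For four primes we reach higher dimensions. In Section~\ref{sfour} we define a discriminant $\Delta\in\F_p$, which is a polynomial in the $\ell_{ij}$, and we call $S$ regular if $\Delta\ne0$ and two explicit rank conditions hold.

\begin{theorem}\label{four}
Let $|S|=4$.
\begin{enumerate}[{\rm (a)}]
\item If $S$ is regular and $n^2<p$, then every continuous homomorphism $G_S\rightarrow\GL_n^{(1)}(\Z_p)$ is trivial.
\item If $S$ is regular, $\Delta$ is not a square and $p\ge29$, then every continuous homomorphism $G_S\rightarrow\GL_5(\Z_p)$ is trivial.
\item The proportion of regular sets is $1-O(p^{-1})$. The proportion of regular sets for which $\Delta$ is not a square is $\frac12+O(p^{-1/2})$.
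\end{enumerate}
\end{theorem}

The next theorem covers every coefficient ring, so that inertia may act through non-trivial roots of unity.

\begin{theorem}\label{boston}
Let $p$ be any odd prime and let $\epsilon\in\F_p$ be a non-square. Suppose that $|S|=4$, that $(c_1,c_2,c_3,c_4)=(-1,1,1,1)$ and that
\begin{equation}\label{mat}
(\ell_{ij})=\begin{bmatrix}\ast&1&2&0\\ \epsilon&\ast&0&2\\ -2&2&\ast&-1\\ 2\epsilon&-2&-\epsilon&\ast\end{bmatrix}.
\end{equation}
Then Conjecture~\ref{conj} holds for $n=2$ and every $A$. There are infinitely many such sets $S$.
\end{theorem}

We do not prove Conjecture~\ref{conj} for all $S$, nor in all dimensions for any infinite $G_S$. Our last result shows that for $|S|\ge4$ a bound on the dimension cannot be avoided in a criterion which uses only the presentation (\ref{koch}).

\begin{theorem}\label{limit}
If $p\ge7$ and $|S|\ge4$, then some Koch group of type $S$ has a representation in $\GL_{12}(\Z_p)$ with infinite image.
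\end{theorem}

\section{Koch groups}
Koch showed that $G_S$ has a presentation (\ref{koch}) in which $x_i$ generates an inertia group at $q_i$ and $x_i,y_i$ generate a decomposition group $D_i$; see \cite{Ko}, \S11.4, and \cite{La1}. In particular $G_S/[G_S,G_S]\cong(\Z/p\Z)^d$. By class field theory every open subgroup of $G_S$ has finite abelianization, so every solvable quotient of $G_S$ is finite. We let $\chi_i:G_S\rightarrow\F_p$ be the character with $\chi_i(x_j)=\delta_{ij}$. It cuts out the cyclic field $K_i$ of degree $p$ and conductor $q_i$.

\begin{lemma}\label{cheb}
Fix $q_j,g_j$ for $j<i$. Let $q_i$ run over the primes with $p\,\|\,q_i-1$, and choose $g_i$ uniformly at random. Then $c_i$ and the $\ell_{ij},\ell_{ji}$ with $j<i$ are equidistributed in $\F_p^*\times\F_p^{2(i-1)}$.
\end{lemma}
\begin{proof}
The numbers $c_i,\ell_{ij}$ give the Frobenius of $q_i$ in $\Q(\mu_{p^2})K_1\cdots K_{i-1}$. The vector $(\ell_{ji})_j$, up to a scalar which depends on $g_i$, gives its Frobenius class in $\Q(\mu_p,q_1^{1/p},\ldots,q_{i-1}^{1/p})$. Over $\Q(\mu_p)$ these fields have groups $\F_p^{\,i}$ and $\F_p^{\,i-1}$. They are linearly disjoint over $\Q(\mu_p)$, since complex conjugation acts by $1$ on the first group and by $-1$ on the second. Now apply the Chebotarev density theorem.
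\end{proof}

\begin{lemma}\label{unip}
Let $L$ be a local field of residue characteristic $p$ and let $\rho:G_S\rightarrow\GL_n(L)$ be continuous. The eigenvalues of $\rho(x_i)$ are roots of unity of $p$-power order. If $L$ has characteristic $p$ or $n<[L(\mu_p):L]$, then $\rho(x_i)$ is unipotent.
\end{lemma}
\begin{proof}
This is Grothendieck's argument. By (\ref{koch}) the eigenvalues are permuted by $\lambda\mapsto\lambda^{q_i}$, so they are roots of unity. Their orders are powers of $p$ because $G_S$ is a pro-$p$-group. Finally, each has degree at most $n$ over $L$.
\end{proof}

Put $m_{ij}=-\ell_{ij}/c_i$, so that $\xi_i=\sum_{j\ne i}m_{ij}[\xi_i,\xi_j]$ in $\mathfrak l_S$. Consider the following linear equations for an alternating array $(\omega_{ijh})$:
\begin{equation}\label{sys}
\sum_{j\ne i,h}(m_{ij}+m_{hj})\,\omega_{ijh}=0\qquad(1\le i<h\le d).
\end{equation}

\begin{lemma}\label{sl2}
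Let $k$ be a field containing $\F_p$.
\begin{enumerate}[{\rm (a)}]
\item In a non-zero representation of $\mathfrak l_S$ on $k^2$, the images $A_i$ of the $\xi_i$ are nilpotent and span $sl_2(k)$.
\item Suppose that {\rm(\ref{sys})} has only the zero solution. Then $\kappa(\xi_i,\xi_h)=0$ for all $i,h$ and every invariant symmetric bilinear form $\kappa$ on $\mathfrak l_S\otimes k$. Moreover $S$ has Property $FM(2)$ over $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The span $P$ of the $A_i$ satisfies $0\ne P\subseteq[P,P]$. Hence $P\subseteq sl_2(k)$ and $\dim P\ge3$. If $B_i$ is the image of $\eta_i$, then $c_i\tr(A_i^2)=\tr([B_i,A_i]A_i)=0$, so $A_i$ is nilpotent.

(b) The array $\omega_{ijh}=\kappa([\xi_i,\xi_j],\xi_h)$ is alternating, and $\kappa(\xi_i,\xi_h)=\sum_jm_{ij}\omega_{ijh}$. The symmetry of $\kappa$ gives (\ref{sys}), so $\omega=0$. For the last assertion apply this to the trace form and use (a).
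\end{proof}

The passage from fields to rings is a form of the specialization argument in \cite{Lu1}.

\begin{lemma}\label{ring}
Let $\rho:G_S\rightarrow\GL_2(A)$ be continuous. Suppose that, for every continuous homomorphism of $A$ into a local field $L$, the induced representation is reducible over $\overline L$. Then $\rho$ has finite image.
\end{lemma}
\begin{proof}
The nilradical $N$ of $A$ is the intersection of the primes $\mathfrak p$ with $\dim A/\mathfrak p\le1$, and each such $A/\mathfrak p$ embeds continuously in a local field. So $(\rho(g)-1)(\rho(g')-1)\equiv0$ mod $N$ for all $g,g'\in[G_S,G_S]$. Thus the image of $\rho$ is metabelian mod $N$. As $N$ is a nilpotent ideal, the image is solvable, and hence finite.
\end{proof}

\begin{lemma}\label{real}
Let $H$ be a pro-$p$-group generated by $x_1',\ldots,x_d'$. Suppose that for each $i$ with $x_i'\ne1$ there is $y_i'\in H$ with $y_i'x_i'(y_i')^{-1}=(x_i')^{q_i}$ and $y_i'\equiv\prod_{j\ne i}(x_j')^{\ell_{ij}}$ mod $\Phi(H)$. Then $H$ is a quotient of a Koch group of type $S$.
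\end{lemma}
\begin{proof}
If $x_i'=1$, such a $y_i'$ exists trivially. The surjection $F\rightarrow H$, $x_i\mapsto x_i'$, maps $\Phi(F)$ onto $\Phi(H)$. So each $y_i'$ lifts to an element $y_i$ satisfying the congruence in (\ref{koch}).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{smain}
Labute takes leading terms with respect to a lattice. We take them with respect to a real-valued valuation, chosen so that $\rho$ is as close to $1$ as possible. The idea comes from the notion of depth of Moy and Prasad \cite{MP}. Compare also the extremal ultrametric norms in \cite{Br}.

Let $\varpi$ be a uniformizer of $L$, let $v(\varpi)=1$, and put $e=v(p)\le\infty$. A {\bf valuation} on $L^n$ is a map $\nu:L^n\rightarrow\mathbb R\cup\{\infty\}$, infinite only at $0$, such that $\nu(\lambda x)=v(\lambda)+\nu(x)$ and $\nu(x+x')\ge\min(\nu(x),\nu(x'))$. Every valuation has an orthogonal basis $\mathbf e_1,\ldots,\mathbf e_n$, which means that
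$$
\nu\Bigl(\sum_j\lambda_j\mathbf e_j\Bigr)=\min_j\,(v(\lambda_j)+\nu_j),\qquad\nu_j=\nu(\mathbf e_j)
$$
(\cite{We}, Ch.~II, \S1). For an endomorphism $X$ with matrix $(X_{jh})$ in this basis, put
$$
\nu(X)=\inf_{x\ne0}\,(\nu(Xx)-\nu(x))=\min_{j,h}\,(v(X_{jh})+\nu_j-\nu_h).
$$
If $\lambda\in L$ and $v(\lambda)\ge t$, let $\gr_t(\lambda)\in k$ be the residue of $\lambda\varpi^{-t}$ when $t\in\Z$, and $0$ otherwise. If $\nu(X)\ge t$, let $\gr_t(X)\in M_n(k)$ be the matrix with entries $\gr_{t-\nu_j+\nu_h}(X_{jh})$. The map $\gr_t$ is additive, it vanishes exactly when $\nu(X)>t$, and
$$
\gr_{t+t'}(XX')=\gr_t(X)\,\gr_{t'}(X').
$$
In particular $\gr_t(X)$ is nilpotent if $X$ is. Its trace is $\gr_t(\tr\,X)$ and its determinant is $\gr_{nt}(\det X)$.

Given a continuous $\rho:G_S\rightarrow\GL_n(L)$ with $\rho\ne1$, we set
$$
X_i=\rho(x_i)-1,\qquad s(\nu)=\min_i\nu(X_i),\qquad A_i=\gr_{s(\nu)}(X_i).
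$$
The $A_i$ are not all zero. The next two lemmas need no restriction on $n$.

\begin{lemma}\label{depth}
Suppose that $\rho$ is irreducible. Then $s(\nu)$ attains a maximum $s$, and $s>0$. If $s(\nu)=s$, the $A_i$ are not jointly nilpotent.
\end{lemma}
\begin{proof}
Let $M$ be a $G_S$-stable lattice. It defines a valuation with $s(\nu)\ge0$. It therefore suffices to consider the set $\mathcal N$ of valuations with $s(\nu)\ge0$, normalized by $\min_M\nu=0$. These valuations are $G_S$-invariant.

Let $x\in M\setminus\varpi M$. By irreducibility $\cO[G_S]x$ contains $\varpi^CM$ for some integer $C$. By Nakayama's lemma the same $C$ works for all points near $x$, so by compactness one $C$ works for all $x$. It follows that $0\le\nu\le C$ on $M\setminus\varpi M$ for all $\nu\in\mathcal N$. Hence $\nu$ is constant on each of the finitely many cosets of $\varpi^{C+1}M$ in $M\setminus\varpi M$. This identifies $\mathcal N$ with a closed subset of a finite-dimensional cube. On it $s(\nu)$ is an infimum of continuous functions, so it attains a maximum $s\ge0$.

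Let $s(\nu)=s$ and suppose that the $A_i$ are jointly nilpotent. Then there is $s'>s$ such that $\nu(w)\ge ns'$ for every word $w$ of length $|w|=n$ in the $X_i$. The formula
$$
\nu'(x)=\min_{0\le|w|<n}\,(\nu(wx)-|w|s')
$$
defines a valuation with $\nu'(X_ix)\ge\nu'(x)+s'$. This contradicts the maximality of $s$.

If $s=0$, then $g\mapsto\gr_0(\rho(g))$ maps $G_S$ onto a $p$-subgroup of $\GL_n(k)$. Such a group is conjugate to a unitriangular group, so the $A_i$ would be jointly nilpotent. Hence $s>0$.
\end{proof}

\begin{lemma}\label{lead}
Let $\nu$ be any valuation with $s=s(\nu)>0$. Then $s\le e$. If $s<e$, then $\xi_i\mapsto A_i$ is a representation of $\mathfrak h_S$. If $s=e$, then $\xi_i\mapsto\gr_e(p)^{-1}A_i$ is a non-zero representation of $\mathfrak l_S$.
\end{lemma}
\begin{proof}
The map $g\mapsto\gr_s(\rho(g)-1)$ is a continuous homomorphism of $G_S$ into the additive group $M_n(k)$. So $Y_i=\rho(y_i)-1$ has $\gr_s(Y_i)=B_i$, where $B_i=\sum_{j\ne i}\ell_{ij}A_j$. By (\ref{koch}),
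$$
[Y_i,X_i]=\bigl((1+X_i)^{q_i-1}-1\bigr)(1+X_i)(1+Y_i)=(q_i-1)X_i+Z_i.
$$
Since $p$ divides $\binom{q_i-1}{2}$, we have $\nu(Z_i)\ge\min(e+2s,3s)$. If $s>e$, applying $\gr_{e+s}$ gives $A_i=0$ for all $i$, which is false. Applying $\gr_{2s}$ gives $[B_i,A_i]=0$ if $s<e$, and $[B_i,A_i]=\gr_e(p)c_iA_i$ if $s=e$.
\end{proof}

We can now prove the theorem. Properties $H(n)$ and $FM(n)$ pass to smaller dimensions. Apply Lemma~\ref{depth} to a non-trivial irreducible constituent of $\rho$. The resulting $A_i$ are not jointly nilpotent, but each is nilpotent by Lemma~\ref{unip}. So Property $H(n)$ and Lemma~\ref{lead} give $s=e$. The lattice $M=\{x\mid\nu(x)\ge0\}$ then satisfies $X_iM\subseteq pM$, which proves (a).

Under Property $FM(n)$ the case $s=e$ is also impossible, so all constituents are trivial. The image of $\rho$ is then unipotent, hence solvable, hence finite. In characteristic $0$ a finite unipotent group is trivial. This proves (b).

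\section{Proof of Theorem~\ref{two}}
Let $\chi=\sum a_i\chi_i$ and $\chi'=\sum b_i\chi_i$ be non-zero characters, and let $I,J$ be the supports of $a,b$. The fields cut out by $\chi,\chi'$ form a split pair if and only if
\begin{equation}\label{split}
I\cap J=\emptyset,\qquad\sum_{j\in J}\ell_{ij}b_j=0\ \ (i\in I),\qquad\sum_{i\in I}\ell_{ji}a_i=0\ \ (j\in J).
\end{equation}

Let $\rho:G_S\rightarrow\GL_2(\Z_p)$ be continuous. Its determinant is trivial, because $\Z_p^*$ has no element of order $p$. After conjugation, the image lies in the Sylow subgroup
$$
\mathcal I=\left\{\begin{bmatrix}1+p\alpha&\beta\\ p\gamma&1+p\delta\end{bmatrix}\in\SL_2(\Z_p)\right\}.
$$
Let $f,\chi,\chi':G_S\rightarrow\F_p$ be given by $\alpha,\beta,\gamma$ mod $p$. Then $\chi$ and $\chi'$ are characters, and
\begin{equation}\label{cob}
f(gg')=f(g)+f(g')+\chi(g)\chi'(g').
\end{equation}
Conjugation by $\left[\begin{smallmatrix}0&1\\ p&0\end{smallmatrix}\right]$ preserves $\mathcal I$ and interchanges $\chi$ and $\chi'$.

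\begin{lemma}\label{iw}
Suppose that $p\ge5$, that $S$ has Property $FM(2)$ and that $\rho\ne1$. Then $\chi,\chi'$ are non-zero and define a split pair. If $\chi(x_i)\ne0$, the restriction of $f$ to $D_i$ is not a multiple of that of $\chi$.
\end{lemma}
\begin{proof}
If $\chi=0$ then $\overline\rho=1$, and Lemma~\ref{lead}, applied to the standard valuation, contradicts Property $FM(2)$. By symmetry $\chi'\ne0$ as well.

Suppose that $\chi(x_i)\ne0$. By Lemma~\ref{unip} the matrix $X=\rho(x_i)-1$ is nilpotent, so we may write
$$
X=\begin{bmatrix}pa&b\\ pc&-pa\end{bmatrix},\qquad\rho(y_i)=\begin{bmatrix}1+p\alpha&\beta\\ p\gamma&1+p\delta\end{bmatrix},
$$
where $b$ is a unit. From $\det X=0$ we get $p\mid c$. As $X^2=0$, relation (\ref{koch}) reads $\rho(y_i)X=q_iX\rho(y_i)$. The upper left entries mod $p^2$ give $p\mid\gamma$. Thus $\chi'$ vanishes on $D_i$, and by symmetry we have a split pair.

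The upper right entries mod $p^2$ give $(\alpha-\delta)b-2a\beta\equiv c_ib$ mod $p$. Since $\det\rho(y_i)=1$, we have $\delta\equiv-\alpha$ mod $p$. Therefore
$$
2\bigl(f(y_i)\chi(x_i)-f(x_i)\chi(y_i)\bigr)=c_i\chi(x_i)\ne0.\qedhere
$$
\end{proof}

The first assertion of the theorem follows. For the second we use Lemma~\ref{real}. Let $t_i=\diag(q_i^{1/2},q_i^{-1/2})$, with the square root taken in $1+p\Z_p$, and let $E_{jh}$ be the matrix units.

Suppose that Property $FM(2)$ fails, and let $A_i,B_i$ be the images of $\xi_i,\eta_i$ in a non-zero representation. Take $H=\SL_2^{(1)}(\Z_p)$, whose Frattini quotient is $sl_2(\F_p)$. If $A_i=0$, put $x_i'=1$. Otherwise Lemma~\ref{sl2}(a) gives a basis of $\Z_p^2$, depending on $i$, in which $A_i=E_{12}$. In that basis $B_i=\frac{c_i}2\diag(1,-1)+\lambda A_i$ for some integer $\lambda$, and we put $x_i'=1+pE_{12}$ and $y_i'=t_i(x_i')^\lambda$. The $x_i'$ generate $H$ because the $A_i$ span $sl_2(\F_p)$, so Lemma~\ref{real} applies.

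Suppose next that (\ref{split}) holds. Take $H=\mathcal I$, whose Frattini quotient is identified with $\F_p^2$ by $(\beta,\gamma)$. Lift $a,b$ to integer vectors with the same supports and put $x_i'=1+a_iE_{12}+pb_iE_{21}$. These elements generate $H$. For $i\in I\cup J$, the equations (\ref{split}) say that $\prod_{j\ne i}(x_j')^{\ell_{ij}}\equiv(x_i')^\lambda$ mod $\Phi(H)$ for some $\lambda$. We take $y_i'=t_i(x_i')^\lambda$ if $i\in I$ and $y_i'=t_i^{-1}(x_i')^\lambda$ if $i\in J$. This completes the proof.
\medskip

\noindent{\bf Example.} For $p=5$ and $S=\{11,31,41,61\}$, with primitive roots $2,3,6,2$, we have
$$
(m_{ij})=\begin{bmatrix}\ast&4&4&0\\ 1&\ast&3&4\\ 1&3&\ast&3\\ 2&0&2&\ast\end{bmatrix}.
$$
No column has two zeros, and no two zeros are symmetrically placed. This excludes (\ref{split}) when $I$ or $J$ has one element. If $|I|=|J|=2$ and $1\in I$, the block $I\times J$ is invertible. So there is no split pair. The equations (\ref{sys}) with $i=1$ read $\omega_{124}=2\omega_{123}$, $\omega_{134}=4\omega_{123}$ and $\omega_{134}=\omega_{124}$, so these three unknowns vanish. The equation for $(i,h)=(2,3)$ then gives $\omega_{234}=0$. Hence $S$ has Property $FM(2)$.

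\section{Proof of Theorem~\ref{dens}}
Fix the $c_i$ and choose the $\ell_{ij}$ independently and uniformly.

(a) A given pair $(a,b)$ with disjoint non-empty supports $I,J$ satisfies (\ref{split}) with probability $p^{-|I|-|J|}$. Summing over $(a,b)$ and $(I,J)$, we see that the expected number of solutions is at most $3^d$. By scaling and interchanging $a$ and $b$, one solution yields $2(p-1)^2$ solutions. So a split pair exists with probability at most $3^d/(2(p-1)^2)$.

Now let $(A_i)$ be a family of nilpotent matrices spanning $sl_2(\F_p)$, and let $T=\{i\mid A_i\ne0\}$. For given $T$ there are fewer than $p^{2|T|}$ such families. For $i\in T$, the elements $\sum_j\ell_{ij}[A_j,A_i]$ are independent and uniformly distributed in the planes $[sl_2(\F_p),A_i]$. So the family defines a representation of $\mathfrak l_S$ with probability $p^{-2|T|}$. By Lemma~\ref{sl2}(a), the expected number of non-zero representations is at most $2^d$. The group ${\rm PGL}_2(\F_p)$ acts freely on them, so Property $FM(2)$ fails with probability at most $2^d/(p^3-p)$. The sum of the two bounds is at most $3^d/(p-1)^2$.

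(b) If one of the two properties fails over $\overline\F_p$, then $\mathfrak l_S$ or $\mathfrak h_S$ has a representation by nilpotent matrices $A_i$ whose span has dimension $2$ or $3$.

Dimension $2$ occurs only for $\mathfrak h_S$. The span then contains exactly two lines of nilpotent matrices. So $A_i=a_iN+b_iN'$ with $a_ib_i=0$ and $[N,N']\ne0$, and the relations of $\mathfrak h_S$ become (\ref{split}). The two linear systems in (\ref{split}) are defined over $\F_p$, so they have non-zero solutions over $\F_p$ supported in $I$ and $J$. These give a split pair, and this case was counted in (a).

For dimension $3$, fix $T$ and consider the variety of pairs $((m_{ij}),(A_i))$ satisfying the relations. The families $(A_i)$ form a variety of dimension at most $2|T|$, and each imposes $2|T|$ independent linear conditions on the $m_{ij}$. So the variety of pairs has dimension at most $d(d-1)$. The group ${\rm PGL}_2$ acts freely on the fibres of its projection to the space of the $m_{ij}$. The image therefore has codimension at least $3$. This image is the fibre at $p$ of a constructible set over $\Z$ which does not depend on $p$. Hence it contains a proportion $O_d(p^{-3})$ of the $\F_p$-points.

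The last assertion follows from Theorem~\ref{main}(a) and Lemma~\ref{ring}.

\section{Proof of Theorem~\ref{inf}}
We choose $q_1,q_2,\ldots$ inductively, in the manner of Scholz and Reichardt, so that all linking numbers vanish. Suppose that $j<h$ and $\ell_{jh}=\ell_{hj}=0$. By (\ref{koch}), the group $G_{\{q_j,q_h\}}$ maps onto the Heisenberg group of order $p^3$ and exponent $p$ by a homomorphism
$$
\begin{bmatrix}1&\chi_j&f_{jh}\\ 0&1&\chi_h\\ 0&0&1\end{bmatrix}.
$$
Fix one, let $M_{jh}$ be the field it cuts out, and put $f_{hj}=\chi_j\chi_h-f_{jh}$. Then $f_{jh}$ and $f_{hj}$ satisfy (\ref{cob}) for the pairs $(\chi_j,\chi_h)$ and $(\chi_h,\chi_j)$ respectively.

Suppose that $q_1,\ldots,q_{h-1}$ have been chosen. Let $E$ be the compositum of the $K_j$ and $M_{ij}$ with indices less than $h$. It is totally real and unramified at $p$. Let $E'$ be obtained from $E(\mu_p)$ by adjoining the $p$-th roots of all $\{q_1,\ldots,q_{h-1}\}$-units of $E$. This is a finite Galois extension of $\Q$.

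We claim that $\mu_{p^2}\not\subset E'$. Otherwise Kummer theory gives $\zeta_p=\alpha\beta^p$ with $\alpha\in E$ and $\beta\in E(\mu_p)$. Dividing by the complex conjugate shows that $\zeta_p^2$ is a $p$-th power in $E(\mu_p)$. This is impossible, since $p$ has ramification index $p-1$ in that field. By the Chebotarev density theorem we can therefore choose a new prime $q_h\not\equiv1$ mod $p^2$ which splits completely in $E'$. Then $q_h\equiv1$ mod $p$ and $\ell_{jh}=\ell_{hj}=0$ for $j<h$. Let $\Sigma=\{q_1,q_2,\ldots\}$.

\begin{lemma}\label{heis}
Let $j<h$ and $i\ne h$. Then $f_{jh}$ and $f_{hj}$ restrict to multiples of $\chi_i$ on $D_i$.
\end{lemma}
\begin{proof}
If $i>h$, then $q_i$ splits completely in $M_{jh}$ by construction, and both restrictions are zero. Let $i<h$. The inertia groups at $q_j$ in ${\rm Gal}(M_{jh}/\Q)$ are cyclic, so they map isomorphically onto ${\rm Gal}(K_j/\Q)$. Hence $M_{jh}/K_j$ is an elementary abelian $p$-extension which is ramified only above $q_h$, and tamely there.

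The class number $N$ of $K_j$ is prime to $p$, because only one prime ramifies in $K_j$. Let $\mathfrak q$ be a prime of $K_j$ above $q_i$ and write $\mathfrak q^N=(\alpha)$. By the choice of $q_h$, the element $\alpha$ is a $p$-th power modulo every prime above $q_h$. By Artin reciprocity, $\mathfrak q$ splits completely in $M_{jh}$. So the image of $D_i$ in ${\rm Gal}(M_{jh}/\Q)$ is trivial if $i\ne j$. If $i=j$, it is a group of order $p$ on which $\chi_i$ is injective and $\chi_h=0$. On this group $f_{jh}=-f_{hj}$ is a homomorphism, and so a multiple of $\chi_i$.
\end{proof}

Let $S\subset\Sigma$ be finite and suppose that $\rho:G_S\rightarrow\GL_2(\Z_p)$ is non-trivial. As $\mathfrak l_S=0$, Lemma~\ref{iw} applies. It gives $\chi=\sum_{j\in I}a_j\chi_j$ and $\chi'=\sum_{h\in J}b_h\chi_h$ with $I,J$ disjoint and non-empty. After conjugating $\rho$, we may assume that the least element $i$ of $I\cup J$ lies in $I$. By (\ref{cob}), the function
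$$
f-\sum_{j\in I,\,h\in J}a_jb_hf_{jh}
$$
is a character. Since the linking numbers vanish, every character restricts to a multiple of $\chi_i$ on $D_i$. The same holds for each $f_{jh}$ in the sum, by Lemma~\ref{heis}, because $i<\max(j,h)$. So $f$ is a multiple of $\chi=a_i\chi_i$ on $D_i$, contrary to Lemma~\ref{iw}.

\section{Proof of Theorem~\ref{four}}\label{sfour}
Let $V$ be the $\F_p$-vector space with basis $\xi_1,\ldots,\xi_4$. The wedge product, with values in $\bigwedge^4V=\F_p$, is a symmetric bilinear form of discriminant $-1$ on $\bigwedge^2V$. Its isotropic lines are the lines $\bigwedge^2U$, where $U$ is a plane. Let $R$ be the span of the elements $r_i=\eta_i\wedge\xi_i$, and define
$$
\Delta=\det(r_i\wedge r_j).
$$

Suppose that $\Delta\ne0$. Then the $r_i$ are independent, and $R^\perp$ is a non-degenerate plane of discriminant $-\Delta$. Over $\F_{p^2}$ it has exactly two isotropic lines $\bigwedge^2U$ and $\bigwedge^2W$, and they are not orthogonal. Consequently
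$$
V\otimes\F_{p^2}=U\oplus W,\qquad R\otimes\F_{p^2}=W\wedge U.
$$
The Frobenius automorphism interchanges $U$ and $W$ exactly when $\Delta$ is not a square. It follows that $\mathfrak h_S\otimes\F_{p^2}$ is the direct product of the free Lie algebras on $U$ and on $W$. Compare the classification of quadratic Lie algebras with four generators and four relations by Bush and Labute \cite{BL}.

The linear map $R\rightarrow V$, $r_i\mapsto c_i\xi_i$, has a component in $U$ and a component in $W$. These define linear maps $\psi:W\rightarrow gl(U)$ and $\psi':U\rightarrow gl(W)$, and the relations of $\mathfrak l_S\otimes\F_{p^2}$ become
\begin{equation}\label{match}
[w,u]=\psi(w)u-\psi'(u)w\qquad(u\in U,\ w\in W).
\end{equation}

\begin{definition}
The set $S$ is {\bf regular} if $\Delta\ne0$ and
\begin{enumerate}[{\rm (i)}]
\item the system (\ref{sys}) has only the zero solution;
\item $\psi(W)$ and $\psi'(U)$ generate the Lie algebras $gl(U)$ and $gl(W)$.
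\end{enumerate}
\end{definition}

\begin{lemma}\label{form}
Let $S$ be regular and let $\mathfrak s$ be a quotient of $\mathfrak l_S$ of dimension less than $p-1$. Then every invariant symmetric bilinear form $\kappa$ on $\mathfrak s$ is zero.
\end{lemma}
\begin{proof}
Extend scalars to $\F_{p^2}$, and let $\mathfrak s_m$ be the span of the brackets of at most $m$ elements of $V$. We prove that $\kappa(\mathfrak s_1,\mathfrak s_{m-1})=0$ for $2\le m<p$ by induction on $m$. The case $m=2$ is Lemma~\ref{sl2}(b). For $m\ge3$, consider the multilinear form
$$
K(v_1,\ldots,v_m)=\kappa(v_1,[v_2,[v_3,\ldots,[v_{m-1},v_m]\ldots]]).
$$

Suppose first that each $v_j$ lies in $U$ or in $W$, and that both cases occur. If both occur among $v_2,\ldots,v_m$, then by (\ref{match}) the long bracket lies in $\mathfrak s_{m-2}$. If not, then $[v_1,v_2]\in\mathfrak s_1$ and the value of $K$ is $\kappa([v_1,v_2],[v_3,\ldots])$. In either case the value lies in $\kappa(\mathfrak s_1,\mathfrak s_{m-2})=0$.

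Now let $v_1,\ldots,v_m\in U$ and $w\in W$. The invariance of $\kappa$ under $\ad(w)$, together with (\ref{match}) and the previous paragraph, gives
$$
\sum_{j=1}^mK(v_1,\ldots,\psi(w)v_j,\ldots,v_m)=0.
$$
So the restriction of $K$ to $U^{\otimes m}$ is annihilated by $\psi(W)$, and hence by all of $gl(U)$. The identity of $gl(U)$ acts on $U^{\otimes m}$ as $m\ne0$, so this restriction is zero. The same argument applies to $W$. Thus $K=0$, which completes the induction.

The spaces $\mathfrak s_m$ increase strictly until they reach $\mathfrak s$, so $\mathfrak s_{p-2}=\mathfrak s$. The radical of $\kappa$ is therefore an ideal which contains the generators.
\end{proof}

To prove (a), let $\rho:G_S\rightarrow\GL_n^{(1)}(\Z_p)$ be non-trivial. Let $\Lambda\ne0$ be the Lie algebra over $\Z_p$ generated by the matrices $N_i=p^{-1}\log\rho(x_i)$. The Lie algebra $p\Lambda$ is powerful. So, by the Campbell-Hausdorff formula, $\exp(p\Lambda)$ is a closed subgroup and $p^{-1}\log$ induces a homomorphism of it onto $\Lambda/p\Lambda$ (\cite{DDMS}, \S9.4). Hence $N_i'=p^{-1}\log\rho(y_i)$ lies in $\Lambda$ and is congruent to $\sum_j\ell_{ij}N_j$ mod $p\Lambda$. Relation (\ref{koch}) gives $\exp(p\,\ad\,N_i')N_i=q_iN_i$, whence
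$$
[N_i',N_i]\equiv c_iN_i\ \ {\rm mod}\ p\Lambda.
$$
Thus $\Lambda/p\Lambda$ is a quotient of $\mathfrak l_S$. By Nakayama's lemma $\Lambda=[\Lambda,\Lambda]$, so $\Lambda$ has rank at most $n^2-1<p-1$. By Cartan's criterion the trace form is non-zero on $\Lambda$. Dividing it by a suitable power of $p$, we get a non-zero invariant symmetric form on $\Lambda/p\Lambda$. This contradicts Lemma~\ref{form}.

\begin{lemma}\label{h5}
If $p\ge7$ and $\Delta$ is not a square, then $S$ has Property $H(5)$ over $\F_p$.
\end{lemma}
\begin{proof}
Write $\xi_i=u_i+w_i$ with $u_i\in U$ and $w_i\in W$. The vectors $u_i$ and $w_i$ are conjugate, so both are non-zero. Since $r_i\in W\wedge U$, it is a multiple of $w_i\wedge u_i$. As the $r_i$ are independent, the $u_i$ span four distinct lines, and so do the $w_i$.

Let $M$ be a $5$-dimensional $\mathfrak h_S$-module over $\F_p$ on which the $\xi_i$ are nilpotent. A composition factor of $M\otimes\overline\F_p$ has the form $M_1\otimes M_2$, where $M_1,M_2$ are simple modules for the free Lie algebras on $U,W$. Since $u_i\otimes1+1\otimes w_i$ is nilpotent, $u_i$ has a single eigenvalue on $M_1$. Being a linear combination of the $\xi_j$, it has trace $0$ on $M_1\otimes M_2$. As $p>5$, it is nilpotent.

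Suppose that $\dim M_1\le2$. Then the trace and the determinant are forms of degree at most $2$ on $U$ which vanish on four lines, so $U$ acts by nilpotent matrices. These span at most a line, so the simple module $M_1$ is trivial and one-dimensional. The same holds for $M_2$.

A non-trivial composition factor therefore has dimension at least $3$ and is annihilated by exactly one of $U,W$. Its Frobenius conjugate is a composition factor annihilated by the other. This forces $\dim M\ge6$. So all composition factors are trivial, and the $\xi_i$ are jointly nilpotent.
\end{proof}

Under the hypotheses of (b), Lemma~\ref{h5} and Theorem~\ref{main}(a) show that each irreducible constituent of $\rho$ is conjugate into some $\GL_n^{(1)}(\Z_p)$ with $n\le5$. It is trivial by (a). So $\rho$ is unipotent, and hence trivial. This proves (b).

It remains to prove (c). For the matrix (\ref{mat}), with $\epsilon$ arbitrary, the products $-r_i\wedge r_j$ for $ij=12,34,13,24,14,23$ are
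$$
4,\quad4-4\epsilon,\quad1,\quad\epsilon^2,\quad4-\epsilon,\quad4-\epsilon,
$$
and we find
\begin{equation}\label{disc}
\Delta=64\epsilon^3.
\end{equation}
So the polynomial $\Delta$ is not a square over any field of characteristic $\ne2$, and the hypersurface $t^2=\Delta$ is absolutely irreducible. By the Lang-Weil estimate \cite{LW}, $\Delta$ is a non-square for a proportion $\frac12+O(p^{-1/2})$ of the sets $S$.

Regularity depends only on the $m_{ij}$, so we may take $c_i=1$. It defines an open subscheme of affine $12$-space over $\Z[1/2]$. Indeed (i) is a rank condition, and (ii) is a rank condition on the finite \'etale cover $t^2=\Delta\ne0$, over which $U$ and $W$ are defined. It suffices to show that this subscheme has a complex point. Its complement then lies in a fixed hypersurface, which contains a proportion $O(p^{-1})$ of the $\F_p$-points.

The cover is irreducible and its involution interchanges $U$ and $W$. So it is enough to satisfy (i) and the condition on $\psi$ separately. Condition (i) holds when $m_{12}=m_{23}=m_{34}=m_{41}=1$ and the other $m_{ij}$ vanish. For the condition on $\psi$, take $U=W=\mathbb C^2$ and, for $j=1,2,3,4$, put
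$$
u_j=(1,j),\qquad w_j=(j^2,j^4),\qquad\xi_j=u_j+w_j,\qquad\eta_j\equiv\frac{w_j}{j^2(1+j)}\ \ {\rm mod}\ \xi_j.
$$
Generalized Vandermonde determinants with distinct positive nodes are non-zero. Hence the $\xi_j$ form a basis of $U\oplus W$ and the $w_j\wedge u_j$ form a basis of $W\wedge U$. The map $\psi$ is determined by $\psi(w_j)u_j=j^2(1+j)u_j$, so
$$
\psi(a,b)=\begin{bmatrix}a&a\\ b&a\end{bmatrix}.
$$
These matrices generate $gl_2(\mathbb C)$, as required.

\section{Proof of Theorem~\ref{boston}}
Infinitely many such sets exist by Lemma~\ref{cheb}. The equations (\ref{sys}) for $(i,h)=(3,4),(1,3),(1,2),(2,4)$ show in turn that $\omega_{134}$, $\omega_{123}$, $\omega_{124}$ and $\omega_{234}$ vanish. So $S$ has Property $FM(2)$ over $\overline\F_p$.

By (\ref{disc}) we have the decomposition $U\oplus W$ of the last section. Let $\iota\in\F_{p^2}$ satisfy $\iota^2=\epsilon$, and consider the linear map sending $\xi_1,\ldots,\xi_4$ to
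$$
u_1=(1,1),\qquad u_2=\iota(1,-1),\qquad u_3=(1,1+\iota),\qquad u_4=\iota(1,-1-\iota).
$$
It sends $\eta_i$ to $(\iota+2)u_i$ for $i=1,2$ and to $(\iota-2)u_i$ for $i=3,4$. Its exterior square therefore annihilates $R$, so its kernel is one of $U,W$. We may thus identify it with the projection onto $U$. Every quadratic form $Q$ on $U$ satisfies
\begin{equation}\label{quad}
\epsilon Q(u_3)-Q(u_4)=(1+\iota)\bigl(\epsilon Q(u_1)-Q(u_2)\bigr).
\end{equation}
The same holds for $W$, with $-\iota$ in place of $\iota$.

By Lemma~\ref{ring}, it is enough to rule out an absolutely irreducible $\rho:G_S\rightarrow\GL_2(L)$ over a local field $L$ of residue characteristic $p$. We enlarge $L$ so that $k\supseteq\F_{p^2}$ and, in characteristic $0$, so that it contains a primitive $p$-th root of unity $\zeta$. In characteristic $p$ we put $\zeta=1$. Since $(\det\rho)^p=1$, we may twist $\rho$ so that $\det\rho=1$.

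By (\ref{koch}), an eigenvalue $\lambda$ of $\rho(x_i)$ satisfies $\lambda^{q_i}=\lambda^{\pm1}$. By Lemma~\ref{unip} the eigenvalues are therefore $\zeta^{\pm a_i}$ with $a_i\in\F_p$. In the notation of Section~\ref{smain},
\begin{equation}\label{trace}
\tr\,X_i=-\det X_i=\zeta^{-a_i}(\zeta^{a_i}-1)^2.
\end{equation}
Let $s$ be the maximum in Lemma~\ref{depth}. By Lemma~\ref{lead} and Property $FM(2)$, we have $s<e$.

\begin{lemma}\label{comm}
For every $\nu$ with $s(\nu)=s$, and every orthogonal basis, the $A_i$ commute.
\end{lemma}
\begin{proof}
Since $v(\det X_i)\ge2s$, formula (\ref{trace}) shows that $\tr\,A_i=0$ and that $\det A_i=\theta a_i^2$, with $\theta\in k$ independent of $i$. Let $r:\mathfrak h_S\otimes k\rightarrow sl_2(k)$ be the representation $\xi_i\mapsto A_i$, and suppose that its image is not abelian. As $r(U)$ commutes with $r(W)$, one of them, say $r(U)$, contains two non-commuting elements. The centralizer in $sl_2(k)$ of a non-zero element is the line it spans. Hence $r(W)=0$ and $A_i=r(u_i)$.

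Apply (\ref{quad}) to $Q=\det\circ\,r$. If $\theta\ne0$ we get $\epsilon a_1^2-a_2^2=\epsilon a_3^2-a_4^2=0$, because $\iota\notin\F_p$. As $\epsilon$ is not a square, all the $a_i$ vanish. So in every case $Q(u_i)=0$ for all $i$, and hence $Q=0$. But $sl_2(k)$ contains no plane on which the determinant vanishes.
\end{proof}

Fix $\nu$ with $s(\nu)=s$. The $A_i$ commute and are not jointly nilpotent, so some $A_j$ is not nilpotent. Then $v(\det X_j)=2s$, so $v(\zeta-1)=s$. The eigenvalues $\lambda_\pm=\zeta^{\pm a_j}-1$ of $X_j$, and their difference, thus have valuation $s$. It follows that the projection $(X_j-\lambda_-)/(\lambda_+-\lambda_-)$ has $\nu\ge0$. So eigenvectors $\mathbf e_1,\mathbf e_2$ of $X_j$ form an orthogonal basis for $\nu$.

By irreducibility, some $X_i$ has a non-zero upper right entry in this basis. Lower $\nu_1$, if necessary, until
$$
\min_i\,v((X_i)_{12})+\nu_1-\nu_2=s.
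$$
The new valuation still has $s(\nu)=s$. For it $A_j$ is diagonal with distinct entries, while some $A_i$ is not diagonal. This contradicts Lemma~\ref{comm}.

\section{Proof of Theorem~\ref{limit}}
We apply Lemma~\ref{real} with $x_i'=1$ for $i>4$, so we may assume that $|S|=4$. There is a surjective $\F_p$-linear map $\phi:V\rightarrow k^2$, with $k=\F_p$ or $\F_{p^2}$, such that $\phi(\xi_i)$ and $\phi(\eta_i)$ are linearly dependent over $k$ for each $i$. Indeed, if $R^\perp$ contains an isotropic line $\bigwedge^2W$ over $\F_p$, we take $V\rightarrow V/W$. Otherwise $R^\perp$ is an anisotropic plane, so $\Delta$ is not a square, and we take the projection $V\rightarrow U$, which is bijective.

Let $\cO$ be the unramified extension of $\Z_p$ with residue field $k$, and let $E$ be the fraction field of $\cO[\pi]$, where $\pi^2=p$. A bar denotes the automorphism $\pi\mapsto-\pi$. Let $\mathcal G\subset\SL_3(E)$ be the special unitary group of the hermitian matrix $\Omega$ below, and for $u=(u_1,u_2)\in E^2$ define $P(u)$ as follows:
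$$
\Omega=\begin{bmatrix}0&\pi&0\\ -\pi&0&0\\ 0&0&1\end{bmatrix},\qquad
P(u)=\begin{bmatrix}0&0&u_1\\ 0&0&u_2\\ \pi\overline u_2&-\pi\overline u_1&0\end{bmatrix}.
$$
Normalize $v$ by $v(p)=1$. Give $E^3$ the valuation for which the standard basis is orthogonal with $(\nu_1,\nu_2,\nu_3)=(\frac14,\frac14,0)$, and let
$$
H=\{g\in\mathcal G\mid\nu(g-1)\ge\tfrac14\}.
$$
Since $\frac14>\frac1{p-1}$, the logarithm maps $H$ isometrically onto the part of the Lie algebra of $\mathcal G$ where $\nu\ge\frac14$. With $z=\diag(1,1,-2)$, and $sl_2$ placed in the upper left block, this part is
$$
P(\cO^2)\oplus\cO\pi z\oplus P(\pi\cO^2)\oplus p\,sl_2(\cO).
$$
Taken mod $p$, the four summands are the graded pieces of degrees $\frac14,\frac12,\frac34,1$. The other graded pieces are obtained by multiplying by powers of $p$. For column vectors $u,u'\in\cO^2$ and $A\in sl_2(\cO)$, with $u^*$ the row $(u_2,-u_1)$, we have
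\begin{align*}
[P(u),P(u')]&=\det(u,u')\,\pi z,&[\pi z,P(u)]&=3P(\pi u),\\
[P(u),P(\pi u')]&=-p\,(u(u')^*+u'u^*),&[A,P(u)]&=P(Au).
\end{align*}
So the graded Lie algebra of $H$ is generated in degree $\frac14$. Hence $H/\Phi(H)=k^2$, the class of $\exp P(u)$ being $u$ mod $p$, and $\SL_2^{(1)}(\cO)\subset\Phi(H)$.

Lift $\phi(\xi_i)$ to $\widetilde u_i\in\cO^2$, lifting $0$ to $0$, and put $x_i'=\exp P(\widetilde u_i)$. These elements generate $H$. If $\widetilde u_i\ne0$, choose $\lambda_i\in\cO$ with $\phi(\eta_i)=\lambda_i\phi(\xi_i)$, and choose $t_i\in\SL_2^{(1)}(\cO)$ with $t_i\widetilde u_i=q_i\widetilde u_i$. Since $t_iP(u)t_i^{-1}=P(t_iu)$, the elements $y_i'=t_i\exp P(\lambda_i\widetilde u_i)$ satisfy the hypotheses of Lemma~\ref{real}. Finally $[E:\Q_p]\le4$, so the infinite compact group $H$ embeds in $\GL_{12}(\Z_p)$.

\end{document}
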